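\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\zz}{\boldsymbol z}
\newcommand{\tb}{\boldsymbol t}
\newcommand{\lb}{\boldsymbol l}
\newcommand{\hb}{\boldsymbol h}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\ZZ}{\boldsymbol Z}
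\newcommand{\TT}{\boldsymbol T}
\newcommand{\YY}{\boldsymbol Y}
\newcommand{\GG}{\boldsymbol\Gamma}
\newcommand{\gmb}{\boldsymbol\gamma}
\newcommand{\pii}{\pi\sqrt{-1}\,}
\newcommand{\TG}{T^*\mathrm{Gr}(k,n)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Monodromy by interpolation]
{Monodromy of the quantum differential equation of $\TG$ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Grassmannian, quantum differential equation, bilateral
hypergeometric series, Izergin determinant}
\subjclass[2020]{14N35, 53D45, 14D05, 33C70}

\begin{abstract}
Tarasov and Varchenko computed the monodromy of the equivariant quantum
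differential equation of $\TG$ in terms of equivariant $K$-theory and proved
that it is integral. We give a short proof of their theorem that needs no
Mellin--Barnes integral. The hypergeometric series at zero and at infinity
are, after a regularization, the values of a single symmetric polynomial at
two sets of points. The connection formula is the interpolation formula for
that polynomial.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This note comes from an attempt to see why the monodromy computed by
V.\,Tarasov and A.\,Varchenko in \cite{TV3} is governed by interpolation of
polynomials.

The equivariant quantum differential equation of $\TG$ is a Fuchsian system
in a variable $p$, with poles at $0,1,\infty$ and parameters
$z_1,\dots,z_n,h$. A class $X$ in equivariant $K$-theory determines two
hypergeometric series, $\Psi^0_X$ for $|p|<1$ and $\Psi^\infty_X$ for
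$|p|>1$, whose local monodromy is evident. The main theorem of \cite{TV3}
connects them by analytic continuation:
\begin{equation}
\label{main}
\Psi^\infty_{\tau X}=\Psi^0_X\,.
\end{equation}
Here the transition map $\tau$ recovers a polynomial from its values at one
set of points and evaluates it at another. It follows that the monodromy
matrices are Laurent polynomials over $\Z$ in the exponentiated parameters.
We prove these statements, \cite[Theorems 4.9, 4.10, 4.12]{TV3}, for all
$k,n$ and in the same domain of parameters; see Theorems \ref{trans} and
\ref{mono}.

The proof of \eqref{main} in \cite{TV3} evaluates a $k$-fold Mellin--Barnes
integral with a non-symmetric integrand by residues, to the right and to the
left. Unwanted poles appear on both sides, and the evaluation takes seven
lemmas and two inductions. We neither use nor reprove that integral formula.
Instead we observe that the terms of all the series, at zero and at infinity,
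are values of one entire function $G(t_1,\dots,t_k)$, and we sum $G$ over
shifts by $\Z^k$. The sum is periodic and its growth is at most exponential,
so it is a trigonometric polynomial. It satisfies term by term the vanishing
conditions that enter the definition of $\tau$. Interpolating it gives
\eqref{main}. The sum need not converge, so we insert a convergence factor,
which is removed at the end by the maximum principle.

The idea of treating a bilateral sum as a function of its base point and
interpolating it comes from the theory of Jackson integrals. It is due to
Aomoto \cite{A}, and the work closest to ours is that of Ito and Noumi
\cite{IN}, where the sums are convergent $q$-series and give theta functions.
That products of reciprocal Gamma functions have compactly supported Fourier
transforms goes back to Ramanujan \cite{R}; Cohl and Volkmer \cite{CV} apply
this to bilateral series in one variable. On the algebraic side we use the
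Izergin--Korepin determinant \cite{I,K}. The interpolation argument in
Section \ref{secint} and the Appendix follow \cite{TV3}, and are included
with proofs.

There are other approaches to the monodromy of equations of this kind, based
on more general theories: quantum Weyl groups \cite{GT}, limits \cite{S,Zh}
of the monodromy of quantum difference equations \cite{AO}, and window
categories in the recent preprint \cite{W}, of which we have seen only an
excerpt. None of them is used here. About the differential equation we quote
only two facts, on which \cite{TV3} also relies: its Fuchsian form \cite{MO},
and the fact that the series at zero solve it \cite{TV1}. Neither is needed
for the analytic continuation of the series.

Section \ref{secqde} introduces the equation and the map $\tau$.
Section \ref{sectrig} contains the interpolation formulae. In Section
\ref{secsol} we define the solutions and state the theorems. Formula
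\eqref{main} is proved in Section \ref{secbil}. Section \ref{secpar} treats
non-generic parameters, and the Appendix treats the Schur basis.

\section{Equivariant quantum differential equation}
\label{secqde}

Fix $1\le k\le n$; the case $k=0$ is trivial. Let $\Ic$ be the set of
$k$-element subsets of $\{1,\dots,n\}$, and $\bar I$ the complement of $I$.
For a sequence $\xx=(x_1,x_2,\dots)$, we write $\xx_I$ for the subsequence
indexed by $I$, $\Sigma\xx$ for the sum of the entries, $\xx^{-1}$ for the
sequence of inverses, and $\Delta(\xx)=\prod_{i<j}(x_i-x_j)$. The Schur
polynomial attached to a set $I=\{i_1<\dots<i_m\}$ is
\[
V_I(x_1,\dots,x_m)=\det(x_a^{i_b})_{a,b=1}^m\big/\det(x_a^{b})_{a,b=1}^m\,.
\]

\subsection{Equivariant cohomology and the equation}
The torus $(\C^\times)^n\times\C^\times$ acts on $\TG$, with equivariant
parameters $\zz=(z_1,\dots,z_n)$ and weight $-h$ on the fibers. Let
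$\gmb=(\gamma_1,\dots,\gamma_k)$ and
$\bar\gmb=(\bar\gamma_1,\dots,\bar\gamma_{n-k})$ be the Chern roots of the
tautological bundle $\Ec$ and of $\C^n/\Ec$. The equivariant cohomology $\Hc$
is a free $\C[\zz,h]$-module with basis $V_I(\gmb)$, $I\in\Ic$. A class $f$
is determined by its restrictions $f|_I$ to the fixed points, given by
$\gmb=\zz_I$, $\bar\gmb=\zz_{\bar I}$. For numerical $\zz,h$, we identify the
specialization of $\Hc$ with $\C^{\Ic}$ by means of this basis.

The quantum differential equation is $p\,\partial_p f=c_1(\Ec)*_pf$, where
$*_p$ is the quantum product. As in \cite{TV3}, it is convenient to work with
the functions $f$ such that $(1-p)^{h\min(0,n-2k)}f$ solves it. By
\cite[Theorem 10.2.1, Proposition 11.2.2]{MO}, the equation for these
functions has the form
\begin{equation}
\label{qde}
\frac{\partial f}{\partial p}=\Bigl(\frac{A_0}p+\frac{A_1}{p-1}\Bigr)f\,,
\end{equation}
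where $A_0,A_1$ are $\C[\zz,h]$-linear operators on $\Hc$, and $A_0$ is the
cup product with $\Sigma\gmb$.

\subsection{Equivariant $K$-theory}
Let $\ZZ=(Z_1,\dots,Z_n)$, $\Lambda=\C[\ZZ^{\pm1},H^{\pm1}]$ and
$\Lambda_\Z=\Z[\ZZ^{\pm1},H^{\pm1}]$. Denote by $\Kc$ the equivariant
$K$-theory of $\TG$. Its elements are represented by Laurent polynomials over
$\Lambda$, symmetric in the $K$-theoretic Chern roots $\GG$ of $\Ec$ and
$\bar\GG$ of $\C^n/\Ec$. A class $X$ is determined by its restrictions
$X|_I\in\Lambda$, given by $\GG=\ZZ_I$, $\bar\GG=\ZZ_{\bar I}$, see
\cite[Chapter 5]{CG}. Put
\[
\Vc_I=V_I(\GG)\,,\qquad
\Kc_\Z=\sum_{I\in\Ic}\Lambda_\Z\,\Vc_I\,,\qquad
R_I=\prod_{i\in I}\,\prod_{a\notin I}\,(1-Z_a/Z_i)\,.
\]
Call a family $(U_I)_{I\in\Ic}$ in $\Lambda$ \emph{compatible} if, for every
$I$ and every transposition $s_{ab}$, the difference $U_I-U_{s_{ab}(I)}$
vanishes at $Z_a=Z_b$. The restrictions of a class are compatible. The next
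lemma is standard and is proved in the Appendix.

\begin{lem}
\label{loc}
Let $(U_I)$ be a compatible family.
\begin{itemize}
\item[(a)] The sum $\sum_I U_I/R_I$ lies in $\Lambda$. It lies in
$\Lambda_\Z$ if all $U_I$ do.
\item[(b)] There is a class $X\in\Kc$ with $X|_I=U_I$ for all $I$. It lies in
$\Kc_\Z$ if and only if all $U_I$ lie in $\Lambda_\Z$. The classes $\Vc_I$
form a $\Lambda$-basis of $\Kc$.
\end{itemize}
\end{lem}

\subsection{Transition map}
Let $\TT=(T_1,\dots,T_k)$. Denote by $\Pc$ the $\Lambda$-module of symmetric
polynomials $P(\TT)$ in $T_1^{-1},\dots,T_k^{-1}$ with coefficients in
$\Lambda$ that have degree less than $n$ in each $T_i^{-1}$ and, if $k\ge2$,
satisfy
\begin{equation}
\label{wheel}
P(Z_a,HZ_a,T_3,\dots,T_k)=0\,,\qquad a=1,\dots,n\,.
\end{equation}
Let $\Pc_\Z\subset\Pc$ consist of the polynomials with coefficients in
$\Lambda_\Z$. Put
\[
E(\TT)=\prod_{i\ne j}\,(1-HT_i/T_j)\,,\qquad E_I=E(\ZZ_I)\,.
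\]

\begin{prop}
\label{iso}
The formulae
\[
(\pi^0P)|_I=P(\ZZ_I)/E_I\,,\qquad(\pi^\infty P)|_I=P(H\ZZ_I)/E_I
\]
define isomorphisms of $\Lambda$-modules $\pi^0,\pi^\infty:\Pc\to\Kc$. Both
map $\Pc_\Z$ onto $\Kc_\Z$.
\end{prop}

The proof is in Section \ref{pfiso}. The \emph{transition map} of \cite{TV3}
is $\tau=\pi^\infty(\pi^0)^{-1}$. It is an automorphism of $\Kc$ with
$\tau(\Kc_\Z)=\Kc_\Z$.

\section{Trigonometric weight functions}
\label{sectrig}

\subsection{The Izergin determinant}
For $\YY=(Y_1,\dots,Y_k)$, put
\[
\Wc(\TT;\YY)=
\frac{\det\bigl(\,\prod_{m\ne j}\varphi(T_i,Y_m)\bigr)_{i,j=1}^k}
{\Delta(\TT^{-1})\,\Delta(\YY)}\,,\qquad
\varphi(T,Y)=(1-Y/T)(1-HY/T)\,.
\]
The numerator is skew-symmetric in $\TT$ and in $\YY$. Hence $\Wc$ is a
polynomial over $\Z$ in $\TT^{-1},\YY,H$, symmetric in $\TT$ and in $\YY$, of
degree at most $k-1$ in each $T_i^{-1}$.

\begin{lem}
\label{IK}
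The polynomial $\Wc(\TT;\YY)$ vanishes if $T_1=Y_m$, $T_2=HY_m$ for some $m$.
Moreover,
\begin{equation}
\label{IKsym}
\Wc(\YY;\YY)=E(\YY)\,,\qquad
\Wc(H\YY;\TT)=H^{-k(k-1)/2}\,\Wc(\TT;\YY)\prod_{i=1}^k(T_i/Y_i)^{k-1}.
\end{equation}
\end{lem}

\begin{proof}
If $T_1=Y_m$ and $T_2=HY_m$, the first two rows of the matrix vanish outside
column $m$. If $\TT=\YY$, the matrix is diagonal, and we use
\begin{equation}
\label{DD}
\Delta(\YY^{-1})\,\Delta(\YY)=\prod_{i\ne j}\,(1-Y_j/Y_i)\,.
\end{equation}
For the last formula, write the determinant as
$\sum_{\sigma\in S_k}\sgn\sigma\prod_{(i,m):\,m\ne\sigma(i)}\varphi(T_i,Y_m)$
and note that $\varphi(HY,T)=H^{-1}(T/Y)^2\varphi(T,Y)$. Let
$u=H^{-k(k-1)/2}\prod_i(T_i/Y_i)^{k-1}$. The substitution
$(\TT;\YY)\mapsto(H\YY;\TT)$ multiplies the numerator of $\Wc$ by $u^2$ and
the denominator by $u$.
\end{proof}

For $J\in\Ic$, define
\begin{align*}
\Wc^0_J(\TT)&=\Wc(\TT;\ZZ_J)\prod_{i=1}^k\prod_{a\notin J}(1-Z_a/T_i)\,,\\
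\Wc^\infty_J(\TT)&=H^{k(k-1)/2}\,\Wc(\TT;\ZZ_J)
\prod_{i=1}^k\prod_{a\notin J}(1-HZ_a/T_i)\,.
\end{align*}
These polynomials belong to $\Pc_\Z$: condition \eqref{wheel} comes from
Lemma \ref{IK} if $a\in J$, and from the product if $a\notin J$. The product
and \eqref{IKsym} also give
\begin{equation}
\label{delta}
\Wc^0_J(\ZZ_I)=\Wc^\infty_J(H\ZZ_I)=\delta_{IJ}\,E_IR_I\,.
\end{equation}
Put
\[
C^0_I=\prod_{i\in I}\Bigl(-Z_i\prod_{a=1}^n(1-HZ_a/Z_i)\Bigr),\qquad
C^\infty_I=\prod_{i\in I}\Bigl(HZ_i\prod_{a=1}^n\bigl(1-Z_a/(HZ_i)\bigr)\Bigr).
\]

\begin{lem}
\label{recip}
We have $\Wc^\infty_I(\ZZ_J)/C^0_J=\Wc^0_J(H\ZZ_I)/C^\infty_I$ for all
$I,J\in\Ic$.
\end{lem}

\begin{proof}
Multiplied by $\prod_{i\in I}\prod_{j\in J}(HZ_i-Z_j)$, the two sides become
\[
H^{k(k-1)/2}\,\Wc(\ZZ_J;\ZZ_I)\prod_{j\in J}Z_j^{k-1}
\qquad\text{and}\qquad
\Wc(H\ZZ_I;\ZZ_J)\prod_{i\in I}(HZ_i)^{k-1}.
\]
These are equal by \eqref{IKsym}.
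\end{proof}

\subsection{Interpolation}
\label{secint}
In the next statement $\ZZ,H$ may be indeterminates or numbers.

\begin{prop}
\label{interp}
Let $Z_1,\dots,Z_n,H$ be nonzero elements of a field, such that the $2n$
elements $Z_a,HZ_a$ are distinct. Let $P$ be a symmetric polynomial in
$\TT^{-1}$ over this field, of degree less than $n$ in each $T_i^{-1}$,
satisfying \eqref{wheel}. Then
\begin{equation}
\label{Lagr}
P=\sum_{I\in\Ic}\frac{P(\ZZ_I)}{E_IR_I}\,\Wc^0_I
=\sum_{I\in\Ic}\frac{P(H\ZZ_I)}{E_IR_I}\,\Wc^\infty_I\,.
\end{equation}
\end{prop}

\begin{proof}
In view of \eqref{delta}, the first formula amounts to showing that $P=0$ if
all $P(\ZZ_I)$ vanish. We show by descending induction on $r$ that
$P(\ZZ_J,T_{r+1},\dots,T_k)=0$ whenever $|J|=r$. For $r=k$ this is the
assumption. If it holds for $r$, and $|J|=r-1$, then $P(\ZZ_J,T_r,\dots,T_k)$
vanishes at $T_r=Z_a$ for $a\notin J$, and by \eqref{wheel} at $T_r=HZ_a$ for
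$a\in J$. These are $n$ points, so it vanishes identically. For the second
formula, exchange the roles of $Z_a$ and $HZ_a$.
\end{proof}

\subsection{Proof of Proposition \ref{iso}}
\label{pfiso}
Let $P\in\Pc$, and let $i,j\in I$ be distinct. By \eqref{wheel}, both
$P(\ZZ_I)$ and $P(H\ZZ_I)$ vanish at $Z_j=HZ_i$. Hence they are divisible by
$E_I$, whose factors are pairwise non-associate primes of $\Lambda$ and of
$\Lambda_\Z$. The quotients form compatible families because $P$ and $E$ are
symmetric. By Lemma \ref{loc}(b), $\pi^0$ and $\pi^\infty$ are well defined
and map $\Pc_\Z$ to $\Kc_\Z$. They are injective by \eqref{Lagr}.

Given $X\in\Kc$ and $\bullet\in\{0,\infty\}$, let
$P=\sum_J X|_J\,\Wc^\bullet_J/R_J$. Lemma \ref{loc}(a), applied to each
coefficient, shows that $P\in\Pc$, and that $P\in\Pc_\Z$ if $X\in\Kc_\Z$. By
\eqref{delta}, $\pi^\bullet P=X$. \qed

\medskip
The last step also gives the matrix of the transition map:
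\begin{equation}
\label{tau}
(\tau X)|_I=\sum_{J\in\Ic}\frac{\Wc^0_J(H\ZZ_I)}{E_IR_J}\;X|_J\,.
\end{equation}

\section{Solutions of the quantum differential equation}
\label{secsol}

From now on $\tb=(t_1,\dots,t_k)$, $\hb=(h,\dots,h)$, and
\[
T_i=e^{2\pii t_i},\qquad Z_a=e^{2\pii z_a},\qquad H=e^{2\pii h},\qquad
p=e^{2\pii s},\qquad p^{\,x}=e^{2\pii sx}.
\]
The strip $\BB=\{-1<\Re s<0\}$ is thus identified with
$\C\setminus\R_{\ge0}$, with the branch $-2\pi<\arg p<0$, and $|p|<1$ means
$\Im s>0$. We consider solutions of \eqref{qde} on $\BB$; they extend uniquely
to the universal cover of $\C\setminus\{0,1\}$. We call $(\zz,h)$
\emph{generic} if the $2n$ numbers $Z_a,HZ_a$ are distinct. Generic points
form a dense open subset of
\[
L^+=\{(\zz,h)\in\C^{n+1}\mid z_a-z_b-h\notin\Z_{\le0}\ \text{ for all }a\ne b\}.
\]

\subsection{Weight function and master function}
The weight function of \cite{TV1}, in the normalization of \cite{TV3}, is
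\begin{align}
\label{W}
W(\tb)={}&\Sym_{\tb}\,\prod_{i=1}^k\Bigl(\,\prod_{m<i}(t_i-\gamma_m-h)
\prod_{m>i}(t_i-\gamma_m)\prod_{j>i}\frac{t_i-t_j-h}{t_i-t_j}\Bigr)\\
\notag
&\times\prod_{i=1}^k\prod_{b=1}^{n-k}
(t_i-\bar\gamma_b)(\gamma_i-\bar\gamma_b-h)\,,
\end{align}
where $\Sym_{\tb}$ is the sum over all permutations of $t_1,\dots,t_k$. It is
a symmetric polynomial in $\tb$ with coefficients in $\Hc$. The reduced master
function is
\[
\Phi(\tb)=e^{n\pii\Sigma\tb}\,
\prod_{i\ne j}\frac1{\Gamma(t_j-t_i)\,\Gamma(1+t_i-t_j-h)}\;
\prod_{i=1}^k\prod_{a=1}^n\Gamma(z_a-t_i)\,\Gamma(t_i-z_a-h)\,.
\]

\begin{lem}
\label{Wwheel}
If $k\ge2$, then $W(z_a,z_a+h,t_3,\dots,t_k)=0$ for all $a$.
\end{lem}

\begin{proof}
Restrict to a fixed point. If $z_a$ is one of the $\bar\gamma_b$, the second
line of \eqref{W} vanishes. Otherwise $z_a=\gamma_m$ for some $m$. Take a
summand in which $t_i$ is replaced by $\gamma_m$ and $t_j$ by $\gamma_m+h$. It
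vanishes if $i<m$ or $j>m$. In the remaining case $j<i$, and it contains the
factor $t_j-t_i-h=0$.
\end{proof}

\subsection{Solutions and $K$-theory}
For generic $(\zz,h)$ and $I\in\Ic$, put
\begin{equation}
\label{series}
\begin{aligned}
\Psi^0_I&=\bigl(-\Gamma(-h)\bigr)^{-k}\sum_{\lb\in\Z_{\ge0}^k}
\Res_{\tb=\zz_I+\lb}\;p^{\Sigma\tb}\,\Phi(\tb)\,W(\tb)\,,\\
\Psi^\infty_I&=\Gamma(-h)^{-k}\sum_{\lb\in\Z_{\ge0}^k}
\Res_{\tb=\zz_I+\hb-\lb}\;p^{\Sigma\tb}\,\Phi(\tb)\,W(\tb)\,.
\end{aligned}
\end{equation}
The residue is taken in each variable, at a simple pole. The series converge
for $\Im s>0$ and $\Im s<0$ respectively, see Section \ref{secG}. For
$X\in\Kc$, put
\begin{equation}
\label{PsiX}
\Psi^0_X=\sum_{I\in\Ic}X|_I\,\Psi^0_I\,,\qquad
\Psi^\infty_X=\sum_{I\in\Ic}X|_I\,\Psi^\infty_I\,.
\end{equation}
We quote the following result.

\begin{thm}[{\cite[Theorem 9.5]{TV1}}]
\label{input}
For generic $(\zz,h)$ and $\Im s>0$, the series $\Psi^0_I$ solve equation
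\eqref{qde}.
\end{thm}

\begin{prop}
\label{basis}
For every $X\in\Kc$, the function $\Psi^0_X$ extends to a solution of
\eqref{qde} holomorphic on $L^+\times\BB$. For every $(\zz,h)\in L^+$, the
solutions $\Psi^0_{\Vc_I}$, $I\in\Ic$, form a basis.
\end{prop}

This is known from \cite{TV2,TV3}. A proof is given in Section \ref{secpar}.

\subsection{Monodromy of solutions}

\begin{thm}
\label{trans}
For every $X\in\Kc$, the function $\Psi^\infty_X$ extends to a solution of
\eqref{qde} holomorphic on $L^+\times\BB$, and
$\Psi^\infty_{\tau X}=\Psi^0_X$ there.
\end{thm}

The proof occupies Section \ref{secbil}. Since $\tau$ is invertible over
$\Lambda$, the solutions $\Psi^\infty_{\Vc_I}$ also form a basis at every
point of $L^+$.

\begin{example}
Let $n=k=1$. Then $\tau$ is the identity,
$\Psi^0_{\{1\}}=e^{\pii z_1}p^{z_1}(1-p)^h$, and
$\Psi^\infty_{\{1\}}=e^{\pii(z_1+h)}p^{z_1+h}(1-1/p)^h$. These functions agree
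for $\arg p=-\pi$.
\end{example}

Let $\mu^0$ and $\mu^\infty$ be the operators that continue solutions
counterclockwise along the circles $|p|=1/2$ and $|p|=2$. They generate the
monodromy group. Define matrices $\Mc,\Tc$ by
\[
\det\Ec\cdot\Vc_I=\sum_J\Mc_{IJ}\,\Vc_J\,,\qquad
\tau\Vc_I=\sum_J\Tc_{IJ}\,\Vc_J\,,
\]
where $(\det\Ec)|_I=\prod_{i\in I}Z_i$. The same convention is used for the
matrices of $\mu^0,\mu^\infty$.

\begin{thm}
\label{mono}
Let $(\zz,h)\in L^+$. For all $X\in\Kc$,
\begin{equation}
\label{local}
\mu^0\,\Psi^0_X=\Psi^0_{\det\Ec\cdot X}\,,\qquad
\mu^\infty\,\Psi^\infty_X=\Psi^\infty_{H^k\det\Ec\cdot X}\,.
\end{equation}
The matrices of $\mu^0,\mu^\infty$ are $\Mc$, $H^k\Tc\Mc\Tc^{-1}$ in the basis
$\Psi^0_{\Vc_I}$, and $\Tc^{-1}\Mc\Tc$, $H^k\Mc$ in the basis
$\Psi^\infty_{\Vc_I}$. In either basis, every element of the monodromy group
has a matrix with entries in $\Z[\ZZ^{\pm1},H^{\pm1}]$.
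\end{thm}

\begin{proof}
The shift $s\mapsto s+1$ multiplies the series $\Psi^0_I$ by
$\prod_{i\in I}Z_i$ and the series $\Psi^\infty_I$ by $H^k\prod_{i\in I}Z_i$.
This proves \eqref{local} for generic parameters, hence on $L^+$. The matrices
are then given by Theorem \ref{trans}. Multiplication by $(\det\Ec)^{\pm1}$
preserves $\Kc_\Z$ by Lemma \ref{loc}(b), and so do $\tau^{\pm1}$ by
Proposition \ref{iso}. Thus $\Mc^{\pm1}$ and $\Tc^{\pm1}$ have entries in
$\Lambda_\Z$.
\end{proof}

\section{Bilateral series for solutions}
\label{secbil}

\subsection{The general term}
\label{secG}
Define a function $G$, skew-symmetric in $\tb$, by
\begin{equation}
\label{Gdef}
\Phi(\tb)\,W(\tb)=\frac{\Delta(\TT)}{A(T_1)\cdots A(T_k)}\;G(\tb)\,,\qquad
A(T)=T\prod_{a=1}^n(1-Z_a/T)(1-HZ_a/T)\,.
\end{equation}
Euler's reflection formula gives
\begin{gather*}
\Gamma(z_a-t)\,\Gamma(t-z_a-h)\,(1-Z_a/T)(1-HZ_a/T)=
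\frac{4\pi^2\,e^{\pii(2z_a+h-2t)}}{\Gamma(1+t-z_a)\,\Gamma(1+z_a+h-t)}\,,\\
\frac1{\Gamma(t_i-t_j)\,\Gamma(t_j-t_i)\,(T_i-T_j)}=
-\,\frac{(t_i-t_j)\,e^{-\pii(t_i+t_j)}}{2\pii}\,.
\end{gather*}
Therefore, with a factor $\kappa$ that is entire in $\zz,h$ and independent of
$\tb$,
\begin{align}
\label{G}
G(\tb)=\kappa\,e^{-(n+k-3)\pii\Sigma\tb}\,W(\tb)\,
&\prod_{i<j}\frac{t_i-t_j}{\Gamma(1-h+t_i-t_j)\,\Gamma(1-h+t_j-t_i)}\\
\notag
{}\times{}&\prod_{i=1}^k\prod_{a=1}^n
\frac1{\Gamma(1+t_i-z_a)\,\Gamma(1+z_a+h-t_i)}\,.
\end{align}
In particular, $G$ is an entire function of $\tb,\zz,h$.

\begin{lem}
\label{Gprop}
The function $G$ has the following properties.
\begin{itemize}
\item[(a)] $G(\tb)=0$ if some $t_i$ lies in $z_a+\Z_{<0}$ or in
$z_a+h+\Z_{>0}$.
\item[(b)] $G(\tb)=0$ if $k\ge2$, $t_1\in z_a+\Z$ and $t_2\in z_a+h+\Z$.
\item[(c)] There are $C>0$ and $M\in\Z_{\ge0}$, locally uniform in $\zz,h$,
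such that for all $\tb\in\C^k$,
\[
\|G(\tb)\|\le C\prod_{i=1}^k(1+|t_i|)^M
\max\bigl(|T_i|,\,|T_i|^{-(n+k-2)}\bigr).
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is read from the second line of \eqref{G}. For (b), let $t_1=z_a+l$
and $t_2=z_a+h-m$. By (a) we may assume $l,m\ge0$. The factor
$1/\Gamma(1-h+t_2-t_1)=1/\Gamma(1-l-m)$ then vanishes unless $l=m=0$, and in
that case $W$ vanishes by Lemma \ref{Wwheel}.

For (c), note that the entire function
\[
\frac1{\Gamma(\alpha+x)\,\Gamma(\beta-x)}=
\frac{\sin\pi(\beta-x)}\pi\cdot\frac{\Gamma(1-\beta+x)}{\Gamma(\alpha+x)}
\]
is bounded by $e^{\pi|\Im x|}$ times a polynomial in $|x|$, locally uniformly
in $\alpha,\beta$. For $\Re x\ge0$ this follows from Stirling's formula, and
for $\Re x\le0$ from the symmetry $(x,\alpha,\beta)\mapsto(-x,\beta,\alpha)$.
Apply this to \eqref{G}, with $y_i=\Im t_i$ and $|y_i-y_j|\le|y_i|+|y_j|$. The
exponential factor attached to $t_i$ is
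$\exp\bigl(\pi(n+k-3)y_i+\pi(n+k-1)|y_i|\bigr)$. Since $|T_i|=e^{-2\pi y_i}$,
this is the maximum in (c).
\end{proof}

For the rest of this section, fix generic $(\zz,h)$ and put
$c=\bigl(2\pii\Gamma(-h)\bigr)^k$. The poles in \eqref{Gdef} come from the
zeros of $A$, which are simple. At such a zero, the vanishing factor of $A$
has derivative $2\pii$ with respect to $t$. By \eqref{DD},
\[
\prod_{i\in I}\prod_{a\ne i}(1-Z_a/Z_i)=R_I\,\Delta(\TT)\,\Delta(\TT^{-1})
\qquad\text{for }\TT=\ZZ_I\text{ and for }\TT=H\ZZ_I\,.
\]
Hence the series \eqref{series} take the form
\begin{equation}
\label{bilat}
c\,C^0_IR_I\,\Psi^0_I=\sum_{\tb\in\zz_I+\Z^k}
\frac{p^{\Sigma\tb}\,G(\tb)}{\Delta(\TT^{-1})}\,,\qquad
c\,C^\infty_IR_I\,\Psi^\infty_I=\sum_{\tb\in\zz_I+\hb+\Z^k}
\frac{p^{\Sigma\tb}\,G(\tb)}{\Delta(\TT^{-1})}\,.
\end{equation}
We have extended both sums to full cosets of $\Z^k$; the added terms vanish by
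Lemma \ref{Gprop}(a). By Lemma \ref{Gprop}(c), $G$ has polynomial growth on
each coset, so the series converge for $\Im s>0$ and $\Im s<0$ respectively.

\subsection{Summation over the lattice}
To compare the two series on the unit circle $|p|=1$, we use the symmetric
convergence factor
\[
\rho_\varepsilon(\tb)=\prod_{i=1}^k
\Bigl(\frac{\sin\varepsilon t_i}{\varepsilon t_i}\Bigr)^{M+2},\qquad
0<\varepsilon\le1\,.
\]
Put $\delta=(M+2)\varepsilon/(2\pi)$. Define $\Psi^0_{I,\varepsilon}$ and
$\Psi^\infty_{I,\varepsilon}$ by replacing $G$ with $\rho_\varepsilon G$ in
\eqref{bilat}, and define $\Psi^0_{X,\varepsilon}$,
$\Psi^\infty_{X,\varepsilon}$ as in \eqref{PsiX}. Since
\begin{equation}
\label{rho}
|\rho_\varepsilon(\tb)|\le C_\varepsilon\prod_{i=1}^k(1+|t_i|)^{-M-2}
\max\bigl(|T_i|^{\delta},|T_i|^{-\delta}\bigr),
\end{equation}
these series converge locally uniformly in the closed half-planes $\Im s\ge0$
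and $\Im s\le0$ respectively.

\begin{prop}
\label{key}
If $s$ is real and $-1+\delta<s<-\delta$, then
$\Psi^0_{X,\varepsilon}=\Psi^\infty_{\tau X,\varepsilon}$ for all $X\in\Kc$.
\end{prop}

\begin{proof}
Consider
\[
S(\tb)=\sum_{\lb\in\Z^k}p^{\Sigma(\tb+\lb)}\,
\rho_\varepsilon(\tb+\lb)\,G(\tb+\lb)\,.
\]
As $s$ is real, $|p^{t_i+l_i}|=|T_i|^s$. By Lemma \ref{Gprop}(c) and
\eqref{rho}, the sum converges locally uniformly on $\C^k$. It is periodic,
hence a holomorphic function of $\TT\in(\C^\times)^k$, and
\[
\|S\|\le\mathrm{const}\cdot\prod_{i=1}^k
\max\bigl(|T_i|^{1+s+\delta},\,|T_i|^{-(n+k-2)+s-\delta}\bigr).
\]
Both exponents lie strictly between $-(n+k-1)$ and $1$. By Cauchy's
inequalities for Laurent coefficients, $S$ is a polynomial in $\TT^{-1}$ of
degree at most $n+k-2$ in each $T_i^{-1}$. It is skew-symmetric, so
$S=c\,\Delta(\TT^{-1})\,P(\TT)$, where $P$ is symmetric and has degree less
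than $n$ in each $T_i^{-1}$. By Lemma \ref{Gprop}(b), every term of $S$
vanishes at $t_1=z_a$, $t_2=z_a+h$. Since $H\ne1$, it follows that $P$
satisfies \eqref{wheel}.

Thus Proposition \ref{interp} applies to each component of $P$. By
\eqref{bilat},
\[
P(\ZZ_J)=C^0_JR_J\,\Psi^0_{J,\varepsilon}\,,\qquad
P(H\ZZ_I)=C^\infty_IR_I\,\Psi^\infty_{I,\varepsilon}\,.
\]
Evaluate the second formula in \eqref{Lagr} at $\TT=\ZZ_J$ and use Lemma
\ref{recip}:
\[
\Psi^0_{J,\varepsilon}
=\sum_{I\in\Ic}\frac{C^\infty_I\,\Wc^\infty_I(\ZZ_J)}{C^0_J\,E_IR_J}\;
\Psi^\infty_{I,\varepsilon}
=\sum_{I\in\Ic}\frac{\Wc^0_J(H\ZZ_I)}{E_IR_J}\;\Psi^\infty_{I,\varepsilon}\,.
\]
It remains to multiply by $X|_J$, sum over $J$, and compare with \eqref{tau}.
\end{proof}

\subsection{Proof of Theorem \ref{trans}}
We let $\varepsilon\to0$, using a standard device from the theory of boundary
values of holomorphic functions. Let $D$ be a closed disc whose diameter is a
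segment $[\alpha,\beta]\subset(-1,0)$. Define $f_\varepsilon$ on $D$ to be
$\Psi^0_{X,\varepsilon}$ for $\Im s\ge0$ and
$\Psi^\infty_{\tau X,\varepsilon}$ for $\Im s\le0$. For small $\varepsilon$,
it is well defined and continuous by Proposition \ref{key}, and so holomorphic
inside $D$ by Morera's theorem.

Since $|\sin x/x|\le e^{|\Im x|}$, the factor $\rho_\varepsilon$ is bounded on
each coset in \eqref{bilat} uniformly in $\varepsilon$. It tends to $1$
pointwise. Hence $f_\varepsilon$ tends to $\Psi^0_X$ for $\Im s>0$ and to
$\Psi^\infty_{\tau X}$ for $\Im s<0$. Moreover, for non-real $s\in D$,
\[
\|f_\varepsilon(s)\|\le
C_1\Bigl(\,\sum_{l\ge0}(1+l)^Me^{-2\pi l\,|\Im s|}\Bigr)^k
\le C_2\,|\Im s|^{-N},\qquad N=k(M+1)\,,
\]
with constants independent of $\varepsilon$. On the boundary of $D$ we have
$|(s-\alpha)(s-\beta)|=(\beta-\alpha)\,|\Im s|$. So the functions
$(s-\alpha)^N(s-\beta)^Nf_\varepsilon(s)$ are uniformly bounded on the
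boundary, and therefore on $D$. By Montel's theorem, a subsequence of the
$f_\varepsilon$ converges to a function holomorphic inside $D$. This function
equals $\Psi^0_X$ above the real line and $\Psi^\infty_{\tau X}$ below it.

Thus, for generic $(\zz,h)$, the series $\Psi^\infty_{\tau X}$ is the analytic
continuation of $\Psi^0_X$ within $\BB$. By Proposition \ref{basis},
$\Psi^0_X$ is a solution holomorphic on $L^+\times\BB$, so it is the required
extension of $\Psi^\infty_{\tau X}$. Every class has the form $\tau X$, and
the theorem follows. \qed

\begin{rem}
For generic parameters, the argument used only that $W$ is a symmetric
polynomial vanishing as in Lemma \ref{Wwheel}. So the series satisfy
\eqref{main}, with the same $\tau$, for every such polynomial, of any degree.
\end{rem}

\section{Proof of Proposition \ref{basis}}
\label{secpar}

From Section \ref{secbil}, only Section \ref{secG} is used here.

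\subsection{Regularity}
By Theorem \ref{input} and the holomorphic dependence of \eqref{qde} on
$\zz,h$, it suffices to extend $\Psi^0_X$ holomorphically to
$L^+\times\{\Im s>0\}$. We may take $X=\Vc_J$. By \eqref{bilat} and Lemma
\ref{Gprop}(c), $\Psi^0_X$ is meromorphic on $\C^{n+1}\times\{\Im s>0\}$. It
has no pole along a hyperplane $h=m\in\Z_{\ge0}$, because there the pole of
$\Gamma(-h)^k$ in $c$ compensates the factor $(1-H)^k$ of $C^0_I$. A polar set
has pure codimension one, so it is enough to prove regularity near a point of
$L^+$ with $h\notin\Z_{\ge0}$.

At such a point the sets $\bigcup_a(z_a+\Z_{\ge0})$ and
$\bigcup_a(z_a+h-\Z_{\ge0})$ are disjoint. Let $\mathcal C$ be the union of
positively oriented circles of one small radius about the points of the first
set. For generic parameters close to the given ones,
\[
\Psi^0_X=\frac{(-1)^k}{k!\,c}\int_{\mathcal C^k}
V_J(\TT)\,p^{\Sigma\tb}\,\Phi(\tb)\,W(\tb)\,d\tb\,.
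\]
Indeed, the factor of $\Phi$ that couples the variables is entire and vanishes
when $t_i-t_j\in\Z$. So the only residues are those in \eqref{series}, each
occurring $k!$ times. By periodicity, $1/A$ is bounded on $\mathcal C$,
uniformly for all nearby parameters. By \eqref{Gdef} and Lemma \ref{Gprop}(c),
the integral converges locally uniformly and gives the extension.

\subsection{The Wronskian}
By Liouville's formula, the determinant of the solutions $\Psi^0_{\Vc_I}$ in
the basis $V_J(\gmb)$ equals $w(\zz,h)\,p^{\tr A_0}(1-p)^{\tr A_1}$, where $w$
is holomorphic on $L^+$ and $\tr A_0=\sum_I\Sigma\zz_I$. We compute $w$ at
generic points from the terms $\lb=0$ in \eqref{series}.

The restriction $W(\zz_I)|_J$ vanishes for $J\ne I$. For $J=I$, only the
identity permutation contributes to \eqref{W}, and the first line equals
$\prod(z_i-z_j-h)$, the product over distinct $i,j\in I$. Hence
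\[
\Psi^0_I\big|_J=p^{\Sigma\zz_I}\Bigl(\pm\,\delta_{IJ}\,e^{n\pii\Sigma\zz_I}
\prod_{i\in I}\prod_{a\notin I}\Gamma(1+z_a-z_i)\,\Gamma(1+z_i-z_a-h)+O(p)\Bigr).
\]
Change both bases using \eqref{detV}. With $d=\binom{n-2}{k-1}$, we get
\[
w=\pm\,e^{n\pii\tr A_0}\,\Bigl(\frac{\Delta(\ZZ)}{\Delta(\zz)}
\prod_{a\ne b}\Gamma(1+z_a-z_b)\,\Gamma(1+z_a-z_b-h)\Bigr)^{d}.
\]
Finally,
\[
\frac{Z_a-Z_b}{z_a-z_b}\;\Gamma(1+z_a-z_b)\,\Gamma(1+z_b-z_a)
=2\pii\,e^{\pii(z_a+z_b)},
\]
so $w$ has no zeros on $L^+$. \qed

\appendix
\section{Schur polynomials}

The $k\times k$ minors of the matrix $(x_a^b)_{a,b=1}^n$ form a matrix whose
determinant is $\det(x_a^b)$ to the power $\binom{n-1}{k-1}$. Dividing the
minors by the denominators of the Schur polynomials gives
\begin{equation}
\label{detV}
\det\bigl(V_I(\xx_J)\bigr)_{I,J\in\Ic}=\pm\,\Delta(\xx)^{\binom{n-2}{k-1}},
\end{equation}
where the right side is $1$ if $n=1$. The Laplace expansion of the same matrix
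along $k$ columns gives
\begin{equation}
\label{Laplace}
\sum_{J\in\Ic}\frac{V_I(\xx_J)\,V_{\bar K}(\xx_{\bar J})}
{\prod_{j\in J}\prod_{a\notin J}(x_j-x_a)}=\pm\,\delta_{IK}\,,\qquad
I,K\in\Ic\,.
\end{equation}

\begin{proof}[Proof of Lemma \ref{loc}]
(a) Each term of $\sum_I\Delta(\ZZ)\,U_I/R_I$ lies in $\Lambda$, and in
$\Lambda_\Z$ if $U_I$ does. Set $Z_a=Z_b$. The terms with $s_{ab}(I)=I$
vanish. The others cancel in pairs, because $R_I/R_{s_{ab}(I)}$ becomes $-1$.
So the sum is divisible by $\Delta(\ZZ)$ in the same ring.

(b) By \eqref{Laplace}, the system $\sum_Ic_I\,V_I(\ZZ_J)=U_J$, $J\in\Ic$, has
the unique solution
\[
c_I=\pm\sum_{J\in\Ic}\frac{U_J\,V_{\bar I}(\ZZ_{\bar J})}{R_J}\,
\prod_{j\in J}Z_j^{k-n}.
\]
By (a), $c_I\in\Lambda$, and $c_I\in\Lambda_\Z$ if all $U_J\in\Lambda_\Z$.
Take $X=\sum_Ic_I\Vc_I$. Applying this to the restrictions of an arbitrary
class shows that the $\Vc_I$ form a basis. Conversely, the restrictions of a
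class in $\Kc_\Z$ lie in $\Lambda_\Z$, since Schur polynomials have integer
coefficients.
\end{proof}

\end{document}
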